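\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\imaj}{imaj}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\icol}{icol}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\nneg}{neg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\cut}{cut}
\newcommand{\g}{\gamma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
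\newcommand{\cC}{\mathcal C}
\newcommand{\Eval}{\mathrm{Eval}}

\title{Length and Two-Sided Descent Statistics on Wreath Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the joint distribution of the seven statistics $(\des_G,\ides_G,\maj,\imaj,\ell_G,\col,\icol)$ on the wreath product $\ZZ_r\wr S_n$. The answer is an ordered product of geometric series in shift operators, and it is a common refinement of the two main identities of Biagioli and Zeng. When the variable $p$ marking the length equals $-1$, we evaluate this product as a Pfaffian. This twists the six-variate identity by every linear character, and leads to closed formulas for the signed two-sided Eulerian polynomials for all $r$. We also show that no further value of $p$ is as tractable. If one of the two descent sets is recorded by a quasisymmetric function, the enumerator can be evaluated in polynomial time for $p\in\{0,1,-1\}$, and is $\#\mathrm P$-hard to evaluate for every other algebraic $p$.
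\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Garsia and Gessel \cite{GG} found two ways of refining the distribution of $(\des,\maj)$ on the symmetric group. One adds the number of inversions, and the other adds the descent number and the major index of the inverse. Following work of Reiner \cite{Re}, Biagioli and Zeng \cite[Theorems 5.1 and 7.1]{BZ} extended both results to the wreath product $G(r,n)=\ZZ_r\wr S_n$. In the notation of \S\ref{s:def}, their identities are
\begin{multline}\label{e:BZ1}
\sum_{n\ge0}\frac{u^n}{(t;q)_{n+1}[\hat n]_{a[r-1]_{ap},p}!}
\sum_{\g\in G(r,n)}t^{\des_G(\g)}q^{\maj(\g)}p^{\ell_G(\g)}a^{\col(\g)}\\
=\sum_{k\ge0}t^k\,\hat e[q^ku]_{a[r-1]_{ap},p}\prod_{i=0}^{k-1}e[q^iu]_p
\end{multline}
and
\begin{multline}\label{e:BZ2}
\sum_{n\ge0}u^n\frac{\sum_{\g\in G(r,n)}t_1^{\des_G(\g)}t_2^{\des_G(\g^{-1})}q_1^{\maj(\g)}q_2^{\maj(\g^{-1})}a^{\col(\g)}b^{\col(\g^{-1})}}{(t_1;q_1)_{n+1}(t_2;q_2)_{n+1}}\\
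=\sum_{k,l\ge0}\frac{t_1^kt_2^l}{(u;q_1,q_2)_{k+1,l+1}\,(ab[r-1]_{a,b}u;q_1,q_2)_{k,l}}.
\end{multline}

Later work has developed the two formulas separately. Versions of \eqref{e:BZ2} were obtained by Biagioli and Caselli \cite{BC} for projective reflection groups, and by Moustakas \cite{Mo} from colored quasisymmetric functions. Xiong \cite{Xi} treated both formulas for other orders on the colored integers. Zeng \cite{Ze} recently evaluated \eqref{e:BZ1} at all roots of unity $p$, extending signed identities of D\'esarm\'enien--Foata \cite{DF}, Wachs \cite{Wa} and Eu--Lin--Lo \cite{ELL}. We know of no earlier formula for the distribution over $G(r,n)$ of the length together with the descent statistics of both $\g$ and $\g^{-1}$.

Here we compute the joint distribution of all seven statistics (Theorem~\ref{t:main}). The factors on the right of \eqref{e:BZ2} persist, but they become operators and have to be multiplied in a prescribed order. The formula holds more generally for a series $K(x;y;u)$ which records the two descent sets in two alphabets $x$ and $y$. Both \eqref{e:BZ1} and \eqref{e:BZ2} are recovered from it in \S\ref{s:spec}.

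One would prefer a closed formula in commuting variables, and the rest of the paper examines for which $p$ there is one. The case $p=0$ is trivial, and $p=1$ is \eqref{e:BZ2}. For $p=-1$ we obtain a Pfaffian divided by a product (Theorem~\ref{t:pf}). For the signed two-sided Eulerian polynomials the Pfaffian can be evaluated. The result is a product of linear factors when $r$ is even (Proposition~\ref{p:even}), and involves a product of cotangents when $r$ is odd (Proposition~\ref{p:odd}). The latter formula seems to be new even for $S_n$.

In the other direction, a formula with the product structure of \eqref{e:BZ1} and \eqref{e:BZ2} forces $p\in\{0,1\}$, however $u^n$ is normalized (Proposition~\ref{p:noproduct}). Moreover, for every algebraic $p\notin\{0,1,-1\}$ the coefficients of $K(x;y;u)$ are $\#\mathrm P$-hard to evaluate, even when $y$ is a geometric progression (Theorem~\ref{t:dich}). So, unless all problems in $\#\mathrm P$ can be solved in polynomial time, the values $0,1,-1$ are the only ones at which $K$ is given by explicit products, determinants or Pfaffians of polynomial size. This statement needs the alphabet $x$ to be arbitrary; see Remark~\ref{r:scope}.

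Several of our tools are borrowed. The bijection of \S\ref{s:bi} is the signed Garsia--Gessel bijection of \cite{Re,BZ}. It amounts to the indexing of minimal double coset representatives of type $B$ by matrices, which is also used, along with their lengths, for $q$-Schur algebras \cite{LL}. Recording inversions by $p$-commuting variables is an idea of Thibon and Ung \cite{TU}, and the case $r=1$ of \eqref{e:prod} is essentially contained in their theory of quantum quasisymmetric functions. In that case the coefficients of $K$ are the values of the bilinear form of Ellis and Khovanov \cite{EK}, who showed that it has a rich algebraic structure at $p=-1$. Our Pfaffian comes from the minor summation method of Okada \cite{Ok} and Stembridge \cite{St}.

\section{Definitions and notation}\label{s:def}

We write $\NN=\{0,1,\dots\}$, $[m,n]=\{m,\dots,n\}$ and $[n]=[1,n]$. The symbol $\chi(P)$ is $1$ or $0$ according as $P$ holds or not. Pairs of integers are always compared lexicographically. Put
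\[
(u;q)_n:=\prod_{i=0}^{n-1}(1-uq^i),\qquad
(u;q_1,q_2)_{k,l}:=\prod_{i=0}^{k-1}\prod_{j=0}^{l-1}(1-uq_1^iq_2^j).
\]
Let $[n]_{a,b}:=\sum_{i=0}^{n-1}a^ib^{n-1-i}$, $[n]_p:=[n]_{p,1}$, $[n]_p!:=[1]_p\cdots[n]_p$, and
\[
[\hat n]_{v,p}!:=(-vp;p)_n[n]_p!,\qquad
e[u]_p:=\sum_{n\ge0}\frac{u^n}{[n]_p!},\qquad
\hat e[u]_{v,p}:=\sum_{n\ge0}\frac{u^n}{[\hat n]_{v,p}!}.
\]

Our statistics are those of \cite{BZ}. An element of $G(r,n)$ is written
\[
\g=[\g(1),\dots,\g(n)]=[\sigma(1)^{c_1},\dots,\sigma(n)^{c_n}],
\]
with $\sigma\in S_n$ and colors $c_i\in[0,r-1]$. Its inverse has the entry $i$ in position $\sigma(i)$, with color $0$ if $c_i=0$ and $r-c_i$ otherwise. Color $0$ is omitted, and entries are ordered by
\[
n^{r-1}<\dots<n^1<\dots<1^{r-1}<\dots<1^1<0<1<\dots<n.
\]
For a word $h$ over a totally ordered set, $\inv(h)$ is the number of pairs $s<s'$ with $h_s>h_{s'}$. Setting $\g(0):=0$, we define
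\begin{gather*}
\Des_G(\g):=\{i\in[0,n-1]\mid \g(i)>\g(i+1)\},\\
\col(\g):=\sum_{i}c_i,\qquad
\ell_G(\g):=\inv(\g)+\sum_{c_i\ne0}(\sigma(i)+c_i-1).
\end{gather*}
The cardinality and the sum of $\Des_G(\g)$ are $\des_G(\g)$ and $\maj(\g)$. The statistics $\ides_G$, $\imaj$, $\icol$ are $\des_G$, $\maj$, $\col$ evaluated at $\g^{-1}$. The polynomial to be computed is
\[
A_n:=\sum_{\g\in G(r,n)}t_1^{\des_G(\g)}t_2^{\ides_G(\g)}q_1^{\maj(\g)}q_2^{\imaj(\g)}p^{\ell_G(\g)}a^{\col(\g)}b^{\icol(\g)}.
\]

\begin{definition}
Let $D\subseteq[0,n-1]$. A sequence of integers $f=(f_1,\dots,f_n)$ is \emph{$D$-compatible} if, with $f_0:=0$, we have $f_0\le f_1\le\dots\le f_n$ and $f_i<f_{i+1}$ for all $i\in D$. For $x=(x_0,\dots,x_k)$, let $F_D(x)$ be the sum of $x_{f_1}\cdots x_{f_n}$ over the $D$-compatible $f\in[0,k]^n$. These are Chow's quasisymmetric functions of type $B$ \cite{Ch}. For a second alphabet $y=(y_0,\dots,y_l)$ we set
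\[
K_n(x;y):=\sum_{\g\in G(r,n)}p^{\ell_G(\g)}a^{\col(\g)}b^{\icol(\g)}F_{\Des_G(\g)}(x)F_{\Des_G(\g^{-1})}(y)
\]
and $K(x;y;u):=\sum_{n\ge0}K_n(x;y)u^n$. We denote by $K^{k,l}(u)$ the specialization of $K(x;y;u)$ at
\begin{equation}\label{e:ps}
x_i=q_1^{k-i},\qquad y_j=q_2^{l-j}.
\end{equation}
\end{definition}

\begin{lemma}\label{l:ps}
We have
\[
\sum_{n\ge0}\frac{A_n\,u^n}{(t_1;q_1)_{n+1}(t_2;q_2)_{n+1}}=\sum_{k,l\ge0}t_1^kt_2^lK^{k,l}(u).
\]
\end{lemma}

\begin{proof}
Given $k$ and a $D$-compatible $f\in[0,k]^n$, put $f_{n+1}:=k$ and $d_i:=f_{i+1}-f_i$ for $i\in[0,n]$. The $d_i$ are arbitrary integers with $d_i\ge\chi(i\in D)$, and we have $k=\sum_i d_i$ and $\sum_{s=1}^n(k-f_s)=\sum_i id_i$. Hence
\begin{equation}\label{e:F}
\sum_{k\ge0}t^kF_D(q^k,\dots,q,1)=\frac{\prod_{i\in D}tq^i}{(t;q)_{n+1}}.
\end{equation}
Apply this to both alphabets.
\end{proof}

We view $B_n=G(2,n)$ as the group of signed permutations, with $i^1=-i$. There we write $\Des_B$, $\des_B$, $\ell_B$ and $\nneg$ for $\Des_G$, $\des_G$, $\ell_G$ and $\col$. Throughout the paper,
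\[
v:=\sum_{c=1}^{r-1}a^cb^{r-c}p^{c-1}=ab[r-1]_{ap,b}.
\]
As in \cite[\S3]{BZ}, the colors can be summed out.

\begin{lemma}\label{l:fold}
We have
\[
K_n(x;y)=\sum_{w\in B_n}p^{\ell_B(w)}v^{\nneg(w)}F_{\Des_B(w)}(x)F_{\Des_B(w^{-1})}(y).
\]
\end{lemma}

\begin{proof}
Replace each nonzero color of $\g$ by a minus sign, obtaining $w\in B_n$. This turns $\g^{-1}$ into $w^{-1}$. It preserves the comparisons between entries and with $0$, hence both descent sets, and $\ell_G(\g)=\ell_B(w)+\sum_{c_i\ne0}(c_i-1)$. For fixed $w$, each negative entry independently takes a color $c\in[r-1]$, with weight $a^cb^{r-c}p^{c-1}$.
\end{proof}

\section{Encoding signed biwords}\label{s:bi}

In this section we recall the bijection behind \eqref{e:BZ2}, in a form from which the length can be read.

\begin{definition}
The set of \emph{cells} is
\[
\cC_{k,l}:=\{(i,j)\in[0,k]\times[-l,l]\mid (i,j)\ge(0,0)\}.
\]
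A cell $(i,j)$ is \emph{negative} if $j<0$. A \emph{signed biword} $\binom fh$ of size $n$ is a weakly increasing sequence of cells $(f_1,h_1)\le\dots\le(f_n,h_n)$. For a word $h\in\ZZ^n$, let $\nneg(h)$ be its number of negative letters, and put
\begin{equation}\label{e:lh}
\ell(h):=\inv(h)+\#\{(s,s')\mid 1\le s\le s'\le n,\ h_s+h_{s'}<0\}.
\end{equation}
\end{definition}

For a signed permutation $w$ we have $\ell(w)=\ell_B(w)$. Indeed $w(s)+w(s')$ has the sign of the summand of larger absolute value, so a negative entry $-m$ accounts for exactly $m$ pairs in \eqref{e:lh}.

We extend every sequence indexed by $[n]$, including a signed permutation, to an odd function on $[-n,n]$.

\begin{proposition}\label{p:bij}
Consider the triples $(w,f,g)$ such that $w\in B_n$, $f\in[0,k]^n$ is $\Des_B(w)$-compatible, and $g\in[0,l]^n$ is $\Des_B(w^{-1})$-compatible. The rule $h_s:=g_{w(s)}$ defines a bijection from these triples to the signed biwords $\binom fh$ of size $n$. Moreover
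\[
\ell_B(w)=\ell(h)\qquad\text{and}\qquad\nneg(w)=\nneg(h).
\]
\end{proposition}

\begin{proof}
The sequence $g$ is $\Des_B(w^{-1})$-compatible if and only if $m\mapsto(g_m,w^{-1}(m))$ is strictly increasing on $[0,n]$, or equivalently on $[-n,n]$. Putting $m=w(s)$, this says that for all $s,s'\in[-n,n]$,
\begin{equation}\label{e:std}
w(s)<w(s')\iff(h_s,s)<(h_{s'},s').
\end{equation}
Conversely, let $h\in[-l,l]^n$. Exactly one permutation $w$ of $[-n,n]$ satisfies \eqref{e:std}. It is odd, because $s\mapsto-s$ reverses the order of the pairs $(h_s,s)$. The function $g=h\circ w^{-1}$ is odd and nondecreasing, so $g_1,\dots,g_n\in[0,l]$. Thus the pairs $(w,g)$ correspond bijectively to the words $h$.

By \eqref{e:std}, $s\in\Des_B(w)$ if and only if $h_s>h_{s+1}$, where $h_0=0$. Hence $f$ is $\Des_B(w)$-compatible if and only if $(0,0)\le(f_1,h_1)\le\dots\le(f_n,h_n)$. This proves the first assertion.

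Let $1\le s\le s'\le n$. By \eqref{e:std}, $w(s)>w(s')$ if and only if $h_s>h_{s'}$. Similarly $w(s')<w(-s)$ if and only if $h_{s'}<-h_s$; that is, $w(s)+w(s')<0$ if and only if $h_s+h_{s'}<0$. So $\ell(w)=\ell(h)$, and the case $s=s'$ gives $\nneg(w)=\nneg(h)$.
\end{proof}

\begin{example}
The biword with $f=(0,1,1,2)$ and $h=(1,-2,-1,-1)$ corresponds to $w=[3,-4,-2,-1]$ and $g=(1,1,1,2)$. Here $\Des_B(w)=\{1\}$, $\Des_B(w^{-1})=\{0,3\}$, and $\ell_B(w)=\ell(h)=3+7$.
\end{example}

The change in length caused by a new last letter does not depend on the signs of the earlier letters.

\begin{lemma}\label{l:append}
Suppose that $h\in[-l,l]^n$ has $m_c$ letters of absolute value $c$, for $c\in[0,l]$. Appending a letter $j\ge0$ increases $\ell(h)$ by $m_{j+1}+\dots+m_l$. Appending a letter $-j<0$ increases it by $1+n+m_0+\dots+m_{j-1}$.
\end{lemma}

\begin{proof}
In the first case the letter $h_s$ contributes $\chi(h_s>j)+\chi(h_s<-j)=\chi(|h_s|>j)$. In the second it contributes $\chi(h_s>-j)+\chi(h_s<j)=1+\chi(|h_s|<j)$, and the new letter paired with itself contributes $1$.
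\end{proof}

\section{The distribution of $(\des_G,\ides_G,\maj,\imaj,\ell_G,\col,\icol)$}

Lemma~\ref{l:append} suggests the following operators on polynomials in $y_0,\dots,y_l$. They act on the right, so that products are read from left to right, like words. All other variables are scalars.

\begin{definition}
For a polynomial $\varphi=\varphi(y_0,\dots,y_l)$, let
\begin{align*}
\varphi\cdot Y_j&:=y_j\,\varphi(y_0,\dots,y_j,py_{j+1},\dots,py_l)&&(0\le j\le l),\\
\varphi\cdot Y_{-j}&:=pv\,y_j\,\varphi(p^2y_0,\dots,p^2y_{j-1},py_j,\dots,py_l)&&(1\le j\le l).
\end{align*}
In a product of operators the index increases from left to right.
\end{definition}

\begin{theorem}\label{t:main}
For all $r\ge1$ and $k,l\ge0$,
\begin{equation}\label{e:prod}
K(x;y;u)=1\cdot\prod_{j=0}^l\frac1{1-ux_0Y_j}\ \prod_{i=1}^k\prod_{j=-l}^l\frac1{1-ux_iY_j}.
\end{equation}
In particular,
\begin{multline}\label{e:main}
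\sum_{n\ge0}\frac{A_n\,u^n}{(t_1;q_1)_{n+1}(t_2;q_2)_{n+1}}\\
=\sum_{k,l\ge0}t_1^kt_2^l\Biggl[1\cdot\prod_{j=0}^l\frac1{1-uq_1^kY_j}\ \prod_{i=1}^k\prod_{j=-l}^l\frac1{1-uq_1^{k-i}Y_j}\Biggr]_{y=(q_2^l,\dots,q_2,1)}.
\end{multline}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:fold} and Proposition~\ref{p:bij},
\begin{equation}\label{e:biw}
K(x;y;u)=\sum_{\binom fh}p^{\ell(h)}v^{\nneg(h)}\prod_sux_{f_s}y_{|h_s|},
\end{equation}
summed over the signed biwords of all sizes. On a monomial $y_0^{m_0}\cdots y_l^{m_l}$ of degree $n$, the operators $Y_j$ and $Y_{-j}$ act as multiplication by
\[
p^{m_{j+1}+\dots+m_l}y_j\qquad\text{and}\qquad vp^{1+n+m_0+\dots+m_{j-1}}y_j,
\]
respectively. So Lemma~\ref{l:append} and induction on $n$ give, for every word $h\in[-l,l]^n$,
\begin{equation}\label{e:word}
1\cdot Y_{h_1}\cdots Y_{h_n}=p^{\ell(h)}v^{\nneg(h)}y_{|h_1|}\cdots y_{|h_n|}.
\end{equation}
The product in \eqref{e:prod} has one geometric series for each cell, in increasing order. Its expansion is therefore the sum of $(ux_{f_1}Y_{h_1})\cdots(ux_{f_n}Y_{h_n})$ over all signed biwords. This proves \eqref{e:prod}, and \eqref{e:main} follows from Lemma~\ref{l:ps}.
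\end{proof}

We shall also use the theorem in expanded form. Give a cell $\alpha=(i,j)$ the weight $\omega_\alpha:=uv^{\chi(j<0)}x_iy_{|j|}$. For cells $\alpha=(i,j)<\beta=(i',j')$ put
\[
\delta(\alpha,\beta):=\chi(j>j')+\chi(j+j'<0).
\]
A signed biword is determined by the multiplicities $m_\alpha$ of its cells, so \eqref{e:biw} reads
\begin{equation}\label{e:multi}
K(x;y;u)=\sum_{m\in\NN^{\cC_{k,l}}}p^{Q(m)}\prod_\alpha\omega_\alpha^{m_\alpha},
\end{equation}
where
\[
Q(m):=\sum_{\alpha<\beta}\delta(\alpha,\beta)m_\alpha m_\beta+\sum_{\alpha\text{ negative}}\binom{m_\alpha+1}2.
\]

\begin{example}
For $r=1$ and $k=l=1$ we find a Lambert series:
\[
K^{1,1}(u)=\frac1{(1-u)(1-uq_1q_2)}\sum_{m\ge0}\frac{(uq_1)^m}{1-uq_2p^m}.
\]
\end{example}

\begin{remark}
The substitution $q_1\leftarrow q_1^r$, $q_2\leftarrow q_2^r$, $a\leftarrow aq_1$, $b\leftarrow bq_2$ in \eqref{e:main} replaces both major indices by the flag-major indices $r\maj+\col$. For a divisor $d$ of $r$, keeping only the powers of $a^d$ restricts the sum to the reflection group $G(r,d,n)$.
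\end{remark}

\section{The signed distribution}\label{s:sign}

At any root of unity, the series $K(x;y;u)$ is rational.

\begin{proposition}\label{p:root}
If $p$ is a primitive $d$th root of unity, then
\[
K(x;y;u)=\frac{\sum_{m\in[0,d-1]^{\cC_{k,l}}}p^{Q(m)}\prod_\alpha\omega_\alpha^{m_\alpha}}
{\prod_{\alpha\text{ not negative}}(1-\omega_\alpha^d)\ \prod_{\alpha\text{ negative}}(1+(-\omega_\alpha)^d)}.
\]
\end{proposition}

\begin{proof}
Increase $m_\alpha$ by $d$ in \eqref{e:multi}. If $\alpha$ is not negative, $p^{Q(m)}$ is unchanged. Otherwise it is multiplied by $p^{dm_\alpha+\binom{d+1}2}=(-1)^{d+1}$. Now sum the geometric series.
\end{proof}

Thus the color weight enters the denominator through $-(-v)^d$, the parameter that also governs the one-sided factorization in \cite[Theorem 1.1]{Ze}.

For $d=2$ the numerator can be summed, because the parity of $\delta$ comes from a second total order on the cells. For $\alpha=(i,j)$ define
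\[
\alpha^*:=\begin{cases}(j,i)&\text{if }j\ge0,\\(-j,-i)&\text{if }j<0,\end{cases}
\qquad
z_\alpha:=\begin{cases}ux_iy_j&\text{if }j\ge0,\\-uvx_iy_{-j}&\text{if }j<0.\end{cases}
\]
For distinct cells let $\varepsilon(\alpha,\beta):=1$ if $\alpha^*<\beta^*$, and $\varepsilon(\alpha,\beta):=-1$ otherwise. For $I\subseteq\cC_{k,l}$ let $\sgn(I)$ be the product of the $\varepsilon(\alpha,\beta)$ over $\alpha<\beta$ in $I$. It is the sign of the permutation relating the two orders on $I$.

\begin{lemma}\label{l:num}
For $p=-1$, the numerator in Proposition~\ref{p:root} is
\[
R_{k,l}:=\sum_{I\subseteq\cC_{k,l}}\sgn(I)\prod_{\alpha\in I}z_\alpha.
\]
\end{lemma}

\begin{proof}
The second sum in $Q(m)$ accounts for the minus signs in the $z_\alpha$. It remains to check that $(-1)^{\delta(\alpha,\beta)}=\varepsilon(\alpha,\beta)$ for $\alpha=(i,j)<\beta=(i',j')$. The number $\delta(\alpha,\beta)$ is odd exactly when $-|j|\le j'<|j|$. If $|j|\ne|j'|$, this means $|j'|<|j|$, that is, $\beta^*<\alpha^*$.

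If $|j|=|j'|$, it means $j'<0$. In that case $\beta^*=(|j|,-i')<\alpha^*$, since either $j>0$ and $-i'<0\le i$, or $j=j'$ and $-i'<-i$. If instead $j'\ge0$, then $\beta^*=(|j|,i')>\alpha^*$, since $i'\ge i\ge0$ and the two cells are distinct.
\end{proof}

List the cells as $\alpha_1<\dots<\alpha_N$, where $N=(k+1)(l+1)+kl$, and write $z_s:=z_{\alpha_s}$ and $\varepsilon_{st}:=\varepsilon(\alpha_s,\alpha_t)$. Put $z_0:=1$, $z_{N+1}:=0$ and $\varepsilon_{0t}=\varepsilon_{s,N+1}:=1$. Let $N'$ be the odd one of the numbers $N$ and $N+1$. We specify a skew-symmetric matrix by its entries above the diagonal.

\begin{theorem}\label{t:pf}
Let $p=-1$, so that $v=ab[r-1]_{-a,b}$. Then
\begin{equation}\label{e:pf}
K(x;y;u)=\frac{\Pf\bigl(1-(-1)^{s+t}\varepsilon_{st}z_sz_t\bigr)_{0\le s<t\le N'}}
{\prod_{i=0}^k\prod_{j=0}^l(1-u^2x_i^2y_j^2)\ \prod_{i=1}^k\prod_{j=1}^l(1+u^2v^2x_i^2y_j^2)}.
\end{equation}
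In particular, with the $z_s$ specialized by \eqref{e:ps},
\begin{multline*}
\sum_{n\ge0}\frac{A_n|_{p=-1}\,u^n}{(t_1;q_1)_{n+1}(t_2;q_2)_{n+1}}\\
=\sum_{k,l\ge0}t_1^kt_2^l\,\frac{\Pf\bigl(1-(-1)^{s+t}\varepsilon_{st}z_sz_t\bigr)_{0\le s<t\le N'}}{(u^2;q_1^2,q_2^2)_{k+1,l+1}\,(-v^2u^2;q_1^2,q_2^2)_{k,l}}.
\end{multline*}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:num} we must show that the Pfaffian equals $R_{k,l}$. We use two standard facts about skew-symmetric matrices of even size \cite[\S2 and Lemma 4.2]{St}. First, the matrix $U$ with all entries above the diagonal equal to $1$ has Pfaffian $1$. Second, for any two such matrices $U$ and $V$,
\[
\Pf(U+V)=\sum_{|J|\text{ even}}(-1)^{\sum_{s\in J}s-|J|/2}\Pf(V_J)\Pf(U_{J^c}),
\]
where the subscripts denote principal submatrices.

Take $U_{st}=1$ and $V_{st}=-(-1)^{s+t}\varepsilon_{st}z_sz_t$ for $s<t$. Removing the factors of the rows and columns of $V_J$ cancels the displayed sign, and we get
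\[
\Pf(U+V)=\sum_{|J|\text{ even}}\Pf(\varepsilon_J)\prod_{s\in J}z_s.
\]
Only sets $J\subseteq[0,N]$ contribute. Regard $0$ as an extra cell which is smallest in both orders. Sorting the rows and columns of $\varepsilon_J$ by the second order gives the matrix with $1$'s above the diagonal. Hence $\Pf(\varepsilon_J)=\sgn(I)$, where $I=\{\alpha_s\mid s\in J\setminus\{0\}\}$. Each $I\subseteq\cC_{k,l}$ comes from exactly one even set $J$, and $z_0=1$. So the sum is $R_{k,l}$.
\end{proof}

\begin{example}
Under \eqref{e:ps}, the numerator $R_{1,1}$ is
\[
(1+u)(1+uq_1q_2)\bigl(1+(q_1+q_2-v)u-(q_1q_2-vq_1-vq_2)u^2+vq_1q_2u^3\bigr).
\]
\end{example}

\begin{remark}
The linear characters of $G(r,n)$ are the maps $\g\mapsto(\pm1)^{\inv(\sigma)}\zeta^{\col(\g)}$ with $\zeta^r=1$; see \cite[\S4]{BC}. Since $\ell_G(\g)\equiv\inv(\sigma)+\col(\g)\pmod2$, the six-variate distribution twisted by any of them is given by \eqref{e:BZ2} with $a\leftarrow\zeta a$, or by Theorem~\ref{t:pf} with $a\leftarrow-\zeta a$.
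\end{remark}

\section{The distribution at other values of $p$}\label{s:hard}

When $q=q_1=1$, the coefficients of $t^k$ in \eqref{e:BZ1} and of $t_1^kt_2^l$ in \eqref{e:BZ2} have the form $h(u)g(u)^k$, with $g$ and $h$ independent of $k$. We first show that this structure is lost, already for $(\des,\ides,\inv)$ on $S_n$.

\begin{proposition}\label{p:noproduct}
Let $r=1$, $q_1=q_2=1$ and $p\in\CC$. Suppose that there are nonzero constants $c_n$ and series $g,h\in\CC[[u]]$ such that
\[
\sum_{n\ge0}\frac{u^n}{c_n}\,[u^n]K^{k,1}(u)=h(u)g(u)^k\qquad\text{for all }k\ge0.
\]
Then $p\in\{0,1\}$.
\end{proposition}

\begin{proof}
Put $\kappa=k+1$. By \eqref{e:biw}, $[u^n]K^{k,1}(u)$ equals
\[
P_n(\kappa):=\sum_{w\in\{0,1\}^n}p^{\inv(w)}\binom{\kappa+n-1-\des(w)}{n},
\]
where $\des(w)$ counts the $s\in[n-1]$ with $w_s>w_{s+1}$. This is a polynomial in $\kappa$, and $P_n(0)=0$ for $n\ge1$. Comparing constant terms gives $g(0)=1$, so the coefficients of $hg^{\kappa-1}$ are also polynomials in $\kappa$. The assumed identity therefore holds at $\kappa=0$, which gives $h=g/c_0$. Hence
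\[
c_0\sum_{n\ge0}P_n(\kappa)\frac{u^n}{c_n}=\exp\bigl(\kappa(g_1u+g_2u^2+\cdots)\bigr)
\]
for some constants $g_i$, and $g_1\ne0$ because $P_1=2\kappa$. It follows that $P_n$ has degree $n$, and that the ratio of its coefficients of $\kappa^{n-1}$ and $\kappa^n$ is $n(n-1)g_2/g_1^2$. Now
\begin{align*}
2P_2&=(3+p)\kappa^2+(3-p)\kappa,\\
6P_3&=(4+2p+2p^2)\kappa^3+12\kappa^2+(8-2p-2p^2)\kappa.
\end{align*}
So $12/(4+2p+2p^2)=3(3-p)/(3+p)$, which simplifies to $p(1-p)^2=0$.
\end{proof}

Theorem~\ref{t:pf} shows that a closed formula may exist without having this shape. To deal with formulas of any shape, we use the fact that explicit products, determinants and Pfaffians of polynomial size can be evaluated in polynomial time.

\begin{definition}
Fix $r\ge1$ and an algebraic number $p$. The problem $\Eval(p)$ is the following. Given $n$ and $l$ in unary, and rational numbers $x_0,\dots,x_k,q,a,b$, compute $K_n(x;q^l,\dots,q,1)\in\QQ(p)$.
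\end{definition}

\begin{theorem}\label{t:dich}
If $p\in\{0,1,-1\}$, then $\Eval(p)$ can be solved in polynomial time. For every other algebraic $p$, it is $\#\mathrm P$-hard under polynomial-time Turing reductions.
\end{theorem}

The proof goes through an enumerator of subwords. For a word $\mathbf j=j_1\cdots j_N$ of nonnegative integers, written in unary, and weights $z=(z_1,\dots,z_N)$, let
\[
Z_p(\mathbf j;z):=\sum_{I\subseteq[N]}p^{\inv(\mathbf j|_I)}\prod_{i\in I}z_i,
\]
where $\mathbf j|_I$ is the subword in the positions $I$.

\begin{lemma}\label{l:red}
Fix an algebraic $p\ne0$ and finitely many indeterminates $\rho_1,\dots,\rho_e$. Suppose that each $z_i$ is, up to sign, a monomial in them with exponents given in unary. With an oracle for $\Eval(p)$, the polynomial $Z_p(\mathbf j;z)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
We call the oracle with $a=0$, so that $v=0$, and with $l=\max_ij_i$. Put $T(\xi):=\prod_{j=0}^l(1-u\xi Y_j)^{-1}$. Let $x$ consist of $s$ copies of $\xi_1$, followed by $s$ copies of $\xi_2$, and so on up to $\xi_N$. By \eqref{e:prod},
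\[
K_n(x;y)=[u^n]\ 1\cdot T(\xi_1)^s\cdots T(\xi_N)^s.
\]
We have $T^s=\sum_{i\ge0}\binom si(T-1)^i$ for all $s\in\ZZ$, and $u$ divides $T-1$. So the right side is a polynomial in $s$ of degree at most $n$, and its values at $s=1,\dots,n+1$ give its value at $s=-1$.

Now $T(\xi)^{-1}=(1-u\xi Y_l)\cdots(1-u\xi Y_0)$. Summing the values at $s=-1$ over $n\le N(l+1)$ and using \eqref{e:word}, we can therefore compute
\begin{equation}\label{e:ferm}
\sum_{M\subseteq[N]\times[0,l]}p^{\inv(M)}\prod_{(i,j)\in M}(-\xi_iq^{l-j})
\end{equation}
for rational $\xi_i$ and $q$. Here $\inv(M)$ counts the inversions in the word of second coordinates, when $M$ is listed by increasing $i$ and, for fixed $i$, by decreasing $j$.

Take $\xi_i=-\lambda_iq^{j_i-l}$, where the $\lambda_i$ are nonzero rational numbers. The weight of $(i,j)$ becomes $\lambda_iq^{j_i-j}$. Then \eqref{e:ferm} is a Laurent polynomial in $q$ whose exponents are at most $Nl(l+1)$ in absolute value, and we find it by interpolation. The lowest possible power of $q$ comes exactly from the sets
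\[
M=M_0\cup\{(i,j_i)\mid i\in I\},\qquad M_0:=\{(i,j)\mid j>j_i\},\quad I\subseteq[N].
\]
For these sets, $\inv(M)=\inv(M_0)+\sum_{i\in I}d_i+\inv(\mathbf j|_I)$, where $d_i$ counts the inversions between $(i,j_i)$ and the elements of $M_0$. The coefficient of this power of $q$ is thus
\[
p^{\inv(M_0)}\prod_i\lambda_i^{l-j_i}\cdot Z_p(\mathbf j;p^{d_1}\lambda_1,\dots,p^{d_N}\lambda_N).
\]
The factor in front of $Z_p$ is known and nonzero, so we can compute this value of $Z_p$.

Finally take $\lambda_i=z_i\theta^{d_i}$, and let $\rho_1,\dots,\rho_e,\theta$ range over positive integers. We obtain values of a polynomial in $e+1$ variables of polynomially bounded degree. Since $e$ is fixed, we can interpolate it in polynomial time. Setting $\theta=1/p$ gives $Z_p(\mathbf j;z)$.
\end{proof}

The hypothesis $p^2\ne1$ is used in the next lemma. Its proof relies on conjugation by Gaussians, a standard device in finite Heisenberg algebras.

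\begin{lemma}\label{l:gauss}
Let $p$ be a root of unity of order $d\ge3$. It is $\#\mathrm P$-hard to compute $Z_p(\mathbf j;z)$, even if each $z_i$ is one of $4d$ fixed indeterminates.
\end{lemma}

\begin{proof}
Counting the maximum cuts of a graph is $\#\mathrm P$-hard \cite{JS}. It suffices to compute $\sum_{S\subseteq[n]}2^{\cut(S)}$ for loopless multigraphs on $[n]$, where $\cut(S)$ is the number of edges with exactly one end in $S$. Indeed, repeating each edge $t$ times replaces $2$ by $2^t$, and interpolation then gives the number of cuts of each size.

Let $\mathcal A$ be the complex algebra generated by $X_0,\dots,X_{2n}$, subject to $X_j^d=1$ and $X_jX_i=pX_iX_j$ for $i<j$. It is a twisted group algebra of $\ZZ_d^{2n+1}$, and the ordered monomials $X_0^{m_0}\cdots X_{2n}^{m_{2n}}$ with $m_j\in\ZZ_d$ form a basis. Let $\psi$ be the linear form equal to $1$ on each of them. Then
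\begin{equation}\label{e:psi}
Z_p(\mathbf j;z)=\psi\bigl((1+z_1X_{j_1})\cdots(1+z_NX_{j_N})\bigr).
\end{equation}

By interpolation at $0$ and at the $d$th roots of unity, choose four polynomials $\Gamma,\overline\Gamma,f,g$ over $\QQ(p)$, of degree at most $d$ and with constant term $1$, such that for all $c\in\ZZ$
\begin{gather*}
\Gamma(p^c)=p^{c^2},\qquad\overline\Gamma(p^c)=p^{-c^2},\qquad g(p^{2c})=p^{2c^2}(1+p^{2c}),\\
f(1)=f(p^4)=1,\qquad f(p^2)=2.
\end{gather*}
The conditions on $f$ are consistent because $p^2\ne1$. Note that $\overline\Gamma(X_j)=\Gamma(X_j)^{-1}$. Each of the four polynomials is a product of at most $d$ factors $1+zX$, with $z$ in a fixed set of at most $4d$ algebraic numbers. So by \eqref{e:psi}, an algorithm for $Z_p$ evaluates $\psi$ on any product of elements $\Gamma(X_j)^{\pm1}$, $f(X_j)$ and $g(X_j)$.

If $U\in\mathcal A$ satisfies $X_jU=p^sUX_j$, then
\begin{equation}\label{e:conj}
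\Gamma(X_j)^{-1}U\,\Gamma(X_j)=U\,\Gamma(p^sX_j)^{-1}\Gamma(X_j)=p^{-s^2}UX_j^{-2s}.
\end{equation}
For $i\in[n]$ put
\[
H_i:=\Gamma(X_{2i-1})\Gamma(X_{2i}),\qquad W_i:=p^{-2}X_{2i-1}^{-2}X_{2i}^2.
\]
The element $W_i$ commutes with $X_j$ for $j\notin\{2i-1,2i\}$. In particular $X_0,W_1,\dots,W_n$ commute. Suppose that $X_jU=pUX_j$ for both $j=2i-1$ and $j=2i$. Apply \eqref{e:conj} to $U$ with $j=2i-1$ and $s=1$, and then to $UX_{2i-1}^{-2}$ with $j=2i$ and $s=-1$. This gives $H_i^{-1}UH_i=UW_i$. Using this for $U=X_0$, and then for $U=X_0W_i$ and an index $i'\ne i$, we find
\begin{equation}\label{e:edge}
(H_iH_{i'})^{-1}f(X_0)\,H_iH_{i'}=f(X_0W_iW_{i'}).
\end{equation}

Next, the commutation relations give
\[
W_i^cX_{2i-1}^m=p^{-2c^2+2cm}X_{2i-1}^{m-2c}X_{2i}^{2c}.
\]
With $E:=g(X_1)g(X_3)\cdots g(X_{2n-1})$, it follows that
\[
\psi(X_0^{c_0}W_1^{c_1}\cdots W_n^{c_n}E)=\prod_{i=1}^np^{-2c_i^2}g(p^{2c_i})=\prod_{i=1}^n(1+p^{2c_i}).
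\]
By linearity, for every polynomial $\Phi$,
\[
\psi\bigl(\Phi(X_0,W_1,\dots,W_n)E\bigr)=\sum_{s\in\{0,1\}^n}\Phi(1,p^{2s_1},\dots,p^{2s_n}).
\]
Take for $\Phi$ the product of $f(X_0W_iW_{i'})$ over the edges $\{i,i'\}$. The right side is then $\sum_S2^{\cut(S)}$. By \eqref{e:edge}, the argument of $\psi$ is a product of elements $\Gamma(X_j)^{\pm1}$, $f(X_j)$ and $g(X_j)$, with nine factors for each edge and one for each vertex. This completes the reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dich}]
For $p=0$ only the identity element contributes, and $K_n=F_\emptyset(x)F_\emptyset(y)$ is a product of two complete symmetric polynomials. For $p=1$, \eqref{e:prod} is an ordinary product of geometric series. For $p=-1$ we use \eqref{e:pf}. Its numerator has degree at most $|\cC_{k,l}|$ in $u$, and is found by evaluating Pfaffians and interpolating. In all three cases $K_n$ is obtained in polynomial time.

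If $p$ is a root of unity of order at least $3$, hardness follows from Lemmas~\ref{l:red} and~\ref{l:gauss}.

Suppose finally that $p$ is neither zero nor a root of unity. Let $(\mathbf j;z)$ be an instance of Lemma~\ref{l:gauss} for $d=4$, with $N$ letters and weights among $\rho_1,\dots,\rho_{16}$. For $t\ge1$, replace each letter $j_i$ by $t$ consecutive copies with weights $-z_i,-z_i\tau,\dots,-z_i\tau^{t-1}$, where $\tau$ is one more indeterminate. Lemma~\ref{l:red} computes $Z_p$ for the new word.

If $\tau$ is a primitive $t$th root of unity, then $\prod_{c=0}^{t-1}(1-z_i\tau^cX)=1-z_i^tX^t$. So after cancellation only the subwords using none or all of the copies of each letter remain. The remainder of the computed polynomial modulo the $t$th cyclotomic polynomial in $\tau$ is therefore
\[
Z_{p^{t^2}}(\mathbf j;-z_1^t,\dots,-z_N^t).
\]
As the $z_i$ are indeterminates, this determines $Z_{p^{t^2}}(\mathbf j;z)$. The numbers $p^{t^2}$ are distinct, and $Z_P(\mathbf j;z)$ has degree at most $\binom N2$ in $P$. Using $t=1,\dots,\binom N2+1$, we interpolate it and evaluate at $P=\sqrt{-1}$. By Lemma~\ref{l:gauss}, this solves a $\#\mathrm P$-hard problem.
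\end{proof}

\begin{remark}\label{r:scope}
Theorem~\ref{t:dich} keeps the alphabet $x$ arbitrary. The identities \eqref{e:BZ1} and \eqref{e:BZ2} both hold in this generality, as the next section shows, and so does \eqref{e:pf}. The theorem does not exclude an efficient formula that is valid only when both alphabets are geometric. We do not know whether $A_n$ itself can be computed in time polynomial in $n$; for $A_n$, our only obstruction is Proposition~\ref{p:noproduct}.
\end{remark}

\section{Specializations}\label{s:spec}

We first recover the two identities of Biagioli and Zeng, and then evaluate the Pfaffian of Theorem~\ref{t:pf} in two cases.

For $p=1$, the operators $Y_j$ and $Y_{-j}$ are multiplication by $y_j$ and $vy_j$. So \eqref{e:prod} becomes
\[
K(x;y;u)=\prod_{i=0}^k\prod_{j=0}^l\frac1{1-ux_iy_j}\ \prod_{i=1}^k\prod_{j=1}^l\frac1{1-uvx_iy_j},
\]
and \eqref{e:main} becomes \eqref{e:BZ2}.

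For general $p$, take $l=n$. The coefficient of $y_1\cdots y_n$ in every $F_D(y)$ is $1$, so extracting it from $K_n$ forgets the descents of the inverse. For $\mathbf n=(n_0,\dots,n_k)$ with sum $n$, let $W(\mathbf n)$ be the coefficient of $x_0^{n_0}\cdots x_k^{n_k}y_1\cdots y_n$ in $K_n$. In a contributing term of \eqref{e:biw}, the letter $\pm n$ is last in its block $\{s\mid f_s=i\}$ if it is positive, and first if it is negative. Deleting it gives, for $n\ge1$,
\[
W(\mathbf n)=\sum_{i:\,n_i>0}\bigl(p^{n_{i+1}+\dots+n_k}+\chi(i>0)\,vp^{n+n_0+\dots+n_{i-1}}\bigr)W(\mathbf n-\mathbf e_i),
\]
where $\mathbf e_i$ is a unit vector. The expression $[\hat n]_{v,p}!/([\hat n_0]_{v,p}![n_1]_p!\cdots[n_k]_p!)$ satisfies the same recurrence, because
\[
\sum_{i=0}^kp^{n_{i+1}+\dots+n_k}[n_i]_p+vp^n\sum_{i=0}^kp^{n_0+\dots+n_{i-1}}[n_i]_p=(1+vp^n)[n]_p.
\]
Both equal $1$ for $n=0$, so they agree. Hence
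\[
\sum_{n\ge0}\frac{u^n}{[\hat n]_{v,p}!}\,[y_1\cdots y_n]K_n(x;y_0,\dots,y_n)=\hat e[x_0u]_{v,p}\prod_{i=1}^ke[x_iu]_p.
\]
Setting $b=1$ and applying \eqref{e:F} gives \eqref{e:BZ1}.

From now on $p=-1$. For $a=b=1$ we have $v=1$ when $r$ is even and $v=0$ when $r$ is odd. The next two propositions therefore give the signed two-sided Eulerian polynomials of all the groups $G(r,n)$.

\begin{proposition}[Signed identity for even $r$]\label{p:even}
We have
\begin{multline*}
\sum_{n\ge0}u^n\frac{\sum_{w\in B_n}(-1)^{\ell_B(w)}t_1^{\des_B(w)}t_2^{\des_B(w^{-1})}q_1^{\maj(w)}q_2^{\maj(w^{-1})+\nneg(w)}}{(t_1;q_1)_{n+1}(t_2;q_2)_{n+1}}\\
=\sum_{k,l\ge0}\frac{t_1^kt_2^l}{(u;q_1,q_2)_{k+1,l+1}\,(-q_2u;q_1,q_2)_{k,l}}.
\end{multline*}
For $q_2=1$ the same identity holds over $G(r,n)$ for every even $r$, with $\ell_G$ and $\des_G$ in place of $\ell_B$ and $\des_B$.
\end{proposition}

\begin{proof}
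By Lemmas~\ref{l:ps} and~\ref{l:fold}, both statements concern $K^{k,l}(u)$ at $v=q_2$. Under \eqref{e:ps} we then have $vy_{j+1}=y_j$. We compute the sum $R_{k,l}$ of Lemma~\ref{l:num}.

Let $k\ge1$. For $j\in[0,l-1]$ consider the cells $\alpha=(k,-j-1)$ and $\beta=(k,j)$. They satisfy $z_\alpha=-z_\beta$ and $\varepsilon(\alpha,\beta)=-1$. They are adjacent in the second order, since $\beta^*=(j,k)$ and $\alpha^*=(j+1,-k)$. For $j=0$ they are also adjacent in the first order. The sets $I$ containing exactly one of them then cancel in pairs, while adding both to a set containing neither multiplies its term by $z_\beta^2$. So we may delete the two cells and extract the factor $1+z_\beta^2$.

After this deletion, the two cells for $j=1$ are adjacent in both orders, and we continue in the same way up to $j=l-1$. The only remaining cell with first coordinate $k$ is $(k,l)$, which is largest in both orders. Thus
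\[
R_{k,l}=R_{k-1,l}\,(1+ux_ky_l)\prod_{j=0}^{l-1}(1+u^2x_k^2y_j^2).
\]
On $\cC_{0,l}$ the two orders agree, so $R_{0,l}=\prod_{j=0}^l(1+ux_0y_j)$. Dividing by the denominator of \eqref{e:pf} leaves
\[
\prod_{i=0}^k\prod_{j=0}^l\frac1{1-ux_iy_j}\ \prod_{i=1}^k\prod_{j=0}^{l-1}\frac1{1+ux_iy_j},
\]
which under \eqref{e:ps} is the stated product.
\end{proof}

Comparison with \eqref{e:BZ2} shows that the sum over $B_n$ in Proposition~\ref{p:even} is unchanged when $(-1)^{\ell_B(w)}$ is replaced by $(-1)^{\nneg(w)}$. For $t_2=q_2=1$ this equality is due to Eu, Lin and Lo \cite[Theorem 5.1]{ELL}.

The last result is a two-sided counterpart of the signed Eulerian identities of \cite{DF}.

\begin{proposition}[Signed identity for odd $r$]\label{p:odd}
Let $r$ be odd. Then
\[
\sum_{n\ge0}u^n\frac{\sum_{\g\in G(r,n)}(-1)^{\ell_G(\g)}t_1^{\des_G(\g)}t_2^{\ides_G(\g)}}{(1-t_1)^{n+1}(1-t_2)^{n+1}}=\sum_{k,l\ge0}t_1^kt_2^lS_{k,l}(u),
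\]
where $S_{0,0}(u)=1/(1-u)$ and, for $m:=kl+k+l\ge1$,
\[
S_{k,l}(u)=\frac1{(1+u)^{m-1}}\,\frac{d}{du}\Biggl(\frac{u}{(1-u)^m}\prod_{0<j<m/2}\Bigl(1+u^2\cot\frac{\pi j}m\cot\frac{\pi(k+1)j}m\Bigr)\Biggr).
\]
\end{proposition}

\begin{proof}
Here $v=0$ and $x_i=y_j=1$, so only the $m+1$ cells in $[0,k]\times[0,l]$ matter, and $S_{k,l}=R_{k,l}/(1-u^2)^{m+1}$. The case $m=0$ is clear. Let $m\ge1$ and $\kappa=k+1$; note that $\kappa$ is prime to $m$.

Counting from $0$, the cell $(i,j)$ has rank $s=i(l+1)+j$ in the first order and rank $j\kappa+i\equiv\kappa s\pmod m$ in the second. The cell of rank $m$ is largest in both orders. The other cells are thus indexed by $[0,m-1]$, and their two orders are related by the permutation $\tau(s)=\kappa s\bmod m$. This is the classical description of a perfect shuffle. Since $\tau(0)=0$,
\[
R_{k,l}=(1+u)^2C(u),\qquad\text{where }C(u):=\sum_{I\subseteq[1,m-1]}\sgn(I)u^{|I|}.
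\]

Let $O(u)=\sum_nO_nu^n$ be the sum of $\sgn(I)u^{|I|}$ over the subsets $I\subseteq[0,m-1]$ of odd size. Translating $I$ modulo $m$ also translates $\tau(I)$, and so rotates both orders cyclically. A rotation of an odd number of elements is even, so $\sgn(I)$ is invariant under translation when $|I|$ is odd. Hence for odd $n$ the $n$-sets containing $0$ contribute $nO_n/m$ to $O_n$, and the others contribute $(1-n/m)O_n$. These two numbers are the coefficients of $u^{n-1}$ and $u^n$ in $C$. Therefore $C=O+(1-u)O'/m$, and
\begin{equation}\label{e:SO}
S_{k,l}(u)=\frac1{(1+u)^{m-1}}\,\frac d{du}\,\frac{O(u)}{m(1-u)^m}.
\end{equation}

We compute $O(u)$ in the exterior algebra of a Euclidean space with orthonormal basis $e_0,\dots,e_{m-1}$, on which $\tau$ acts by $e_s\mapsto e_{\tau(s)}$. Let $e_I$ be the increasing wedge product indexed by $I$, and let $\Omega:=\sum_{|I|\text{ odd}}e_I$. Since $\tau e_I=\sgn(I)e_{\tau(I)}$, the number $O_n$ is the inner product of the components of degree $n$ of $\Omega$ and $\tau\Omega$.

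Put $e:=\sum_se_s$ and $\eta:=\sum_{s<t}e_s\wedge e_t$. The first Pfaffian fact in the proof of Theorem~\ref{t:pf} gives $\exp\eta=\sum_{|I|\text{ even}}e_I$. It follows that $\Omega=e\wedge\exp\eta$, as each odd set receives the coefficient $1-1+\dots+1$. Since $\sum_{s<t}(t-s)\,e_s\wedge e_t=e\wedge\sum_tte_t$ and $e\wedge e=0$, we may replace $\eta$ in this formula by
\[
\tilde\eta:=\sum_{s<t}\Bigl(1-\frac{2(t-s)}m\Bigr)e_s\wedge e_t.
\]
Eisenstein's finite Fourier expansion of the sawtooth function (see \cite{RG}) is
\[
1-\frac{2d}m=\frac2m\sum_{0<j<m/2}\cot\frac{\pi j}m\,\sin\frac{2\pi jd}m\qquad(0<d<m).
\]
It gives $\tilde\eta=\sum_{0<j<m/2}\cot(\pi j/m)\,\eta_j$, where $\eta_j:=\mathbf c_j\wedge\mathbf s_j$ and
\[
\mathbf c_j:=\sqrt{\frac2m}\sum_s\cos\frac{2\pi js}m\,e_s,\qquad
\mathbf s_j:=\sqrt{\frac2m}\sum_s\sin\frac{2\pi js}m\,e_s.
\]
The term $\cot(\pi j/m)\eta_j$ depends only on the pair $\pm j$ modulo $m$, and multiplication by $\kappa$ permutes the pairs with $2j\not\equiv0$. Moreover $\tau\eta_{\kappa j}=\eta_j$ and $\tau e=e$. Hence
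\[
\Omega=e\wedge\prod_{0<j<m/2}\Bigl(1+\cot\frac{\pi j}m\,\eta_j\Bigr),\qquad
\tau\Omega=e\wedge\prod_{0<j<m/2}\Bigl(1+\cot\frac{\pi\kappa j}m\,\eta_j\Bigr).
\]
The vectors $e/\sqrt m$ and $\mathbf c_j,\mathbf s_j$ for $0<j<m/2$ are orthonormal. So
\[
O(u)=mu\prod_{0<j<m/2}\Bigl(1+u^2\cot\frac{\pi j}m\cot\frac{\pi\kappa j}m\Bigr),
\]
and \eqref{e:SO} gives the result.
\end{proof}

\begin{example}
For $k=l=1$ we have $m=3$ and $O(u)=3u-u^3$, so
\[
S_{1,1}(u)=\frac{1+2u-u^2}{(1+u)^2(1-u)^4}=1+4u+8u^2+\cdots.
\]
The coefficient $8=9-1$ collects the contributions of the permutations $12$ and $21$.
\end{example}

\end{document}
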